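# The Ellis problem for Polish pro-Lie groups, and counterexamples to Pestov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ellis problem asks when the convolution semigroup $G^{\rm LUC}$ of a topological group acts faithfully on its minimal left ideals. Equivalently, it asks when the greatest ambit is the enveloping semigroup of the universal minimal flow. Pestov conjectured in 1998 that this happens only for precompact groups. We disprove the conjecture. The counterexamples include $\mathbb Z^{\mathbb N}$, $\mathbb R^{\mathbb N}$, a two-dimensional Lie group, and a Polish group with metrizable universal minimal flow. We then solve the Ellis problem for all Polish pro-Lie groups. We also answer a question of Pachl and Steprāns on the continuity of convolution.

## 1. Introduction

Let $G$ be a Hausdorff topological group. Let $\mathrm{LUC}(G)$ be the algebra of bounded functions $f:G\to\mathbb C$ such that $\|f(v\,\cdot)-f\|\to0$ as $v\to e$. Its spectrum $G^{\rm LUC}$ is the greatest ambit of $G$. It is a semigroup under convolution:
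$$(q\bullet f)(x)=q(f(x\,\cdot)),\qquad (p\star q)(f)=p(q\bullet f).$$
Pachl and Steprāns [PS] related the continuity of the maps $x\mapsto p\star x$ to the SIN property of $G$. Our main subject is an older question about the same maps.

Every minimal left ideal $M\subseteq G^{\rm LUC}$ is a copy of the universal minimal flow $M(G)$. Say that $G$ has **property (E)** if each $p\in G^{\rm LUC}$ is determined by the map $x\mapsto p\star x$ on $M$. Equivalently, the canonical map from $G^{\rm LUC}$ onto the enveloping semigroup of $M(G)$ is an isomorphism. Whether this holds is known as the *Ellis problem*; see [Au, p. 120] and the history in [BZ, GTWZ].

**Pestov's conjecture** [P, p. 4163]. *A topological group has (E) if and only if it is precompact.*

### Previous results

- Furstenberg [F] conjectured a statement equivalent to the failure of (E) for $\mathbb Z$. Glasner and Weiss proved it in [GW2], and treated countable amenable and residually finite groups in [GW3].
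- Glasner, Tsankov, Weiss and Zucker [GTWZ] proved Pestov's conjecture for all discrete groups. Bernshteyn [Be] gave a short proof of the main step.
- Pestov [P] verified it for nontrivial extremely amenable groups and various other large groups.
- Bartošová and Zucker [BZ] verified it for $S_\infty$, for several other automorphism groups with metrizable $M(G)$, and for Polish groups with proximal or distal $M(G)$.

To my knowledge, no counterexample was known.

### New results

A Polish group $G$ is *pro-Lie* if it has closed normal subgroups $H_1\supseteq H_2\supseteq\cdots$ such that every $G/H_n$ is a Lie group and every identity neighbourhood contains some $H_n$. Lie groups may be disconnected or discrete. The class contains countable products of second countable Lie groups and all non-archimedean Polish SIN groups. It also contains the second countable locally compact groups that are connected (Gleason–Yamabe) or SIN [GM].

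**Theorem A.** *A Polish pro-Lie group $G$ has (E) if and only if one of the following holds.*

*(a) $G$ is compact.*

*(b) $G$ is not locally compact.*

*(c) $G=C\langle g\rangle$ for some compact set $C$ and some $g\in G$, and there is a compact normal subgroup $H$ such that $G/H$ is a Lie group and $\operatorname{Ad}_{G/H}(gH)$ has an eigenvalue of modulus greater than $1$.*

Thus $\mathbb Z^{\mathbb N}$ and $\mathbb R^{\mathbb N}$ are counterexamples to the conjecture. So is the Lie group $\mathbb T^2\rtimes\mathbb Z$ defined by a hyperbolic matrix.

**Corollary.** *A Polish pro-Lie group that is SIN or connected has (E) if and only if it is compact or not locally compact.*

In particular, the conjecture is true for all connected Lie groups and all second countable locally compact SIN groups. It also has counterexamples in the setting of [BZ].

**Theorem B.** *For every non-archimedean Polish group $H$ there is a compact metrizable abelian group $K$ such that a semidirect product $K\rtimes H$ has (E). For $H=\operatorname{Aut}(\mathbb Q,<)$ this gives a noncompact Polish group with (E) whose universal minimal flow is a transitive action on the Cantor set.*

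Finally, [PS] shows that for every metrizable or locally compact non-SIN group there is $m\in G^{\rm LUC}$ such that $x\mapsto m\star x$ is discontinuous on the right completion $\widehat G$. That paper ends by asking whether this holds for every non-SIN group. It does not.

**Theorem C.** *There is a non-SIN group $G=\widehat G$ such that $x\mapsto m\star x$ is continuous on $G$ for every $m\in G^{\rm LUC}$.*

Section 3 gives two short disproofs of Pestov's conjecture, one of which proves Theorem B. Sections 4–6 prove Theorem A, and Section 7 proves Theorem C.

## 2. Minimal functions

We recall some standard facts; see [Au, GW3]. Put $R_hf(x)=f(xh)$. For $f\in\mathrm{LUC}(G)$, the pointwise closure $X_f$ of $\{R_hf:h\in G\}$ is a compact $G$-flow. It is an equicontinuous set of functions, so convergence in $X_f$ is uniform on compact sets. If $h_\alpha\to p$ in $G^{\rm LUC}$, then $R_{h_\alpha}f\to p\bullet f$.

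The function $f$ is *minimal* if $X_f$ is minimal. Equivalently, $f(g)=\varphi(gx)$ for a minimal flow $X$, a point $x\in X$ and some $\varphi\in C(X)$. If $f$ is minimal, then $u\bullet f=f$ for some idempotent $u\in M$. Conversely, for every idempotent $u\in M$ and every $f\in \mathrm{LUC}(G)$, the function $u\bullet f$ is minimal and is fixed by $u$.

Let $\mathfrak A(G)$ be the unital C\*-algebra generated by the minimal functions. It is invariant under left translations. If $\pi:G\to Q$ is a continuous surjective homomorphism, then $\mathfrak A(Q)\circ\pi\subseteq\mathfrak A(G)$.

Two points of $G^{\rm LUC}$ act identically on $M$ exactly when they act identically on every minimal flow, that is, when they agree on $\mathfrak A(G)$. By the Stone–Weierstrass theorem,
$$G\text{ has (E)}\iff \mathfrak A(G)=\mathrm{LUC}(G).$$
Compact groups have (E), since for them $G^{\rm LUC}=M=G$.

## 3. Two short counterexamples

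**Proposition 3.1.** *The group $\mathbb Z^{\mathbb N}$ has (E).*

*Proof.* Let $Q=\mathbb Z^d$, and consider the Banach space of uniform limits of real periodic functions on $Q$. For a nonzero finitely supported integer vector $(a_q)$ and an integer $k$, the equation $\sum a_q\tau(q)=k$ defines a nowhere dense affine hyperplane. By Baire's theorem, some $\tau$ avoids all these hyperplanes.

Put $t=e^{2\pi i\tau}\in\mathbb T^Q$. The function $t$ is almost periodic, so $X_t$ is minimal. No nontrivial character of $\mathbb T^Q$ annihilates $t$, so its powers are dense in $\mathbb T^Q$.

Let $Q\times\mathbb Z$ act on $X_t\times\mathbb T^Q$ by
$$(q,n)(s,\xi)=(R_qs,\ R_q(s^n\xi)).$$
Any subflow projects onto $X_t$, so it contains a point $(t,\xi)$. It therefore contains $\{t\}\times\mathbb T^Q$, and hence the whole space. Thus the flow is minimal.

Evaluating the coordinate $\xi(0)$ along the orbit of $(t,z)$ shows that $(q,n)\mapsto t(q)^nz(q)$ is minimal for every $z\in\mathbb T^Q$. Consequently
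$$(q,n)\longmapsto z(q)=\big(t(q)^nz(q)\big)\,\overline{t(q)^n}$$
belongs to $\mathfrak A(\mathbb Z^{d+1})$.

Unimodular functions span $\ell^\infty(Q)$. So $\mathfrak A(\mathbb Z^{\mathbb N})$ contains every bounded function of finitely many coordinates. These functions are dense in $\mathrm{LUC}(\mathbb Z^{\mathbb N})$. ∎

Property (E) passes to dense subgroups, so there are also countable metrizable counterexamples. (Theorem 8 of the preprint [NF] asserts the conjecture for countable groups. The later papers [BZ, GTWZ] treat even the countable discrete case as open.)

**Lemma 3.2.** *Let $H\le G$ be closed, with $G=CH$ for a compact set $C$. If the restrictions to $H$ of functions in $\mathfrak A(G)$ are dense in $\mathrm{LUC}(H)$, then $G$ has (E).*

*Proof.* Let $\overline H$ be the closure of $H$ in $G^{\rm LUC}$. By compactness, $G^{\rm LUC}=C\overline H$.

Suppose $p,q$ agree on $\mathfrak A(G)$. They send the base point of the minimal flow $G/H$ to the same coset $cH$. Since $\overline H$ fixes the base point, $p=cp'$ and $q=cq'$ with $p',q'\in\overline H$. By left invariance, $p'$ and $q'$ agree on $\mathfrak A(G)$. Both satisfy $|r(f)|\le\sup_H|f|$ for $r\in\{p',q'\}$ and $f\in\mathrm{LUC}(G)$. The density assumption now gives $p'=q'$. ∎

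*Proof of Theorem B.* Let $(V_n)$ be a base of open subgroups of $H$, and put
$$K=\prod_n(\mathbb Z/2)^{V_n\backslash H}.$$
The group $H$ acts continuously on $K$ by the automorphisms $(hk)_n(V_nx)=k_n(V_nxh)$. Let $G=K\rtimes H$. Then $G/H=K$ is a transitive $G$-flow.

Its coordinate functions give minimal functions on $G$ whose restrictions to $H$ are $h\mapsto k_n(V_nh)$. These are all the $\{0,1\}$-valued functions constant on the cosets $V_nh$. Their span, as $n$ varies, is dense in $\mathrm{LUC}(H)$. So Lemma 3.2 applies.

If $H=\operatorname{Aut}(\mathbb Q,<)$, every $H$-flow has a fixed point [P]. Every minimal $G$-flow is therefore a factor of $G/H$, and $M(G)=K$. ∎

## 4. Quotients by noncompact subgroups

**Theorem 4.1.** *Let $L$ be a second countable locally compact group and $N$ a noncompact closed normal subgroup. Let $\pi:L\to Q=L/N$ be the quotient map. Then $\mathrm{LUC}(Q)\circ\pi\subseteq\mathfrak A(L)$.*

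As in Proposition 3.1, we seek a function that remains minimal when multiplied by arbitrary phases coming from $Q$. We build it from slowly varying perturbations, in the spirit of the skew product constructions of [GW1] and the marker constructions of [GTWZ].

### 4.1. Tiles and phases

Let $W$ be a symmetric, open, relatively compact identity neighbourhood in $Q$. Let $b:Q\to[0,1]$ be continuous and zero off $W$, with $b(e)=1$. Let $\Lambda\subseteq Q$ be nonempty and satisfy
$$\lambda'\lambda^{-1}\notin W^4\quad\text{for distinct }\lambda,\lambda'\in\Lambda.\tag{1}$$
Put
$$\beta(x)=\beta_\Lambda(x)=\max_{\lambda\in\Lambda}b(\pi(x)\lambda^{-1}).$$
Then $\beta\in\mathrm{LUC}(L)$. The set $O=\{\beta>0\}$ is the disjoint union of the *tiles* $T_\lambda=\{x:b(\pi(x)\lambda^{-1})>0\}$. By (1), for $x,y\in O$,
$$x,y\text{ lie in the same tile}\iff\pi(yx^{-1})\in W^2.\tag{2}$$

A *phase* is a function $z:O\to\mathbb T$ that is constant on each tile. Let
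$$\mathcal P=\{\psi\in\mathrm{LUC}(L):|\psi|=\beta\}.$$
For $\psi\in\mathcal P$ and $c:O\to\mathbb T$, extend $\psi c$ by zero off $O$. Define
$$\operatorname{osc}(c,K)=\sup\{|c(vx)-c(x)|:v\in K,\ x\text{ and }vx\text{ in the same tile}\},$$
with $\sup\emptyset=0$. We use three elementary observations.

**(i)** If $\psi\in\mathcal P$ and $\pi(v)\in W^2$, then
$$\|(\psi c)(v\,\cdot)-\psi c\|\le\|\psi(v\,\cdot)-\psi\|+\operatorname{osc}(c,\{v\}).$$
Indeed, $x$ and $vx$ cannot lie in different tiles. In particular, $\psi z\in\mathcal P$ for every phase $z$.

**(ii)** If $BB^{-1}\subseteq K$ and $h\in L$, then on $Bh\cap O$ the function $c$ is within $\operatorname{osc}(c,K)$ of a phase. To see this, evaluate $c$ at one point of $Bh$ in each tile meeting $Bh$.

**(iii)** Suppose $\psi,\psi'\in\mathcal P$ and $|R_h\psi-R_{h'}\psi'|\le\varepsilon$ on a set $B$. Then for every phase $z$ there is a phase $z'$ such that
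$$|R_h(\psi z)-R_{h'}(\psi'z')|\le\varepsilon\quad\text{on }B.$$
For $x\in B$ with $xh,xh'\in O$, give $z'$ the value $z(xh)$ on the tile of $xh'$. This is consistent by (2). Extend $z'$ arbitrarily to the other tiles. At every other point of $B$, one of the two functions vanishes, so the phases do not matter.

For finite $F\subseteq L$ and compact $E\subseteq L$, say that $\psi\in\mathcal P$ satisfies $P(F,E,\varepsilon)$ if the following holds.

> For all $h,h'\in L$ and all phases $z,z'$, there is $g\in E$ such that $|R_{gh}(\psi z)-R_{h'}(\psi z')|\le\varepsilon$ on $F$.

Suppose $\psi,\psi c\in\mathcal P$ and $K\supseteq FE(FE)^{-1}$. Applying (ii) on $FEh$ and on $Fh'$ gives
$$\psi\text{ satisfies }P(F,E,\varepsilon)\ \Longrightarrow\ \psi c\text{ satisfies }P\big(F,E,\varepsilon+2\operatorname{osc}(c,K)\big).\tag{3}$$

### 4.2. The construction

In this subsection, assume that $\beta$ is minimal. Fix an idempotent $u$ in a minimal left ideal of $L^{\rm LUC}$ with $u\bullet\beta=\beta$.

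**Lemma 4.2.** *Let $\psi\in\mathcal P$ satisfy $u\bullet\psi=\psi$. Let $F$ be finite and nonempty, $K$ compact, and $\varepsilon>0$. Then there are $\psi'=\psi c\in\mathcal P$ and a compact set $E$ such that $u\bullet\psi'=\psi'$, $\operatorname{osc}(c,K)\le\varepsilon$, and $\psi'$ satisfies $P(F,E,6\varepsilon)$.*

*Proof.* Enlarge $K$ to a compact symmetric identity neighbourhood containing $FF^{-1}$.

*Step 1: a slowly varying bump.* Choose continuous functions $\rho_l:L\to[0,1]$ equal to $1$ on $K^lF$ and to $0$ off $K^{l+1}F$. For $v\in K$ and $x\in L$, at most two of them take different values at $x$ and $vx$. Averaging sufficiently many gives a continuous $\rho:L\to[0,1]$ with compact support $C$ such that
$$\rho|_F=1,\qquad 2\pi\|\rho(v\,\cdot)-\rho\|\le\varepsilon\quad(v\in K).$$

*Step 2: returns within a coset of $N$.* Cover the minimal flow $X_\psi$ by nonempty open sets $U_1,\dots,U_r$ such that any two members of the same $U_m$ differ by at most $\varepsilon$ on $F$.

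For each $m$, finitely many translates of $U_m$ cover $X_\psi$. Since $N$ is closed and noncompact, there is $s_m\in L$ such that
$$\{g\in s_mN:R_g\psi\in U_m\}$$
is not relatively compact.

Choose a finite set $D\subseteq[0,2\pi]$ such that $e^{iD}$ is $\varepsilon$-dense in $\mathbb T$. For each pair $j=(m,\theta)$ with $1\le m\le r$ and $\theta\in D^F$, choose $g_j\in s_mN$ with $R_{g_j}\psi\in U_m$. Make these finitely many choices successively, so that the sets $KCg_j$ are pairwise disjoint. Put $B=\bigcup_jKCg_j$.

*Step 3: markers.* Let
$$\Gamma_0=\{\gamma\in L:R_{g_j\gamma}\psi\in U_m\text{ for all }j=(m,\theta)\}.$$
This is the set of return times of $\psi$ to a neighbourhood of itself. By minimality, there is a finite set $S$ such that $Sh$ meets $\Gamma_0$ for every $h$.

Take a maximal $\Gamma\subseteq\Gamma_0$ for which the sets $B\gamma$ are pairwise disjoint. With $E_0=B^{-1}BS$, the set $E_0h$ meets $\Gamma$ for every $h$. Put $E=\bigcup_jg_jE_0$.

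*Step 4: the perturbation.* Fix $m$ and $\gamma\in\Gamma$. The elements $g_{(m,\theta)}$ lie in one coset of $N$, so the sets $Fg_{(m,\theta)}\gamma$ meet the same tiles for all $\theta$. Choose an injection $\iota_{m,\gamma}$ from this set of tiles into $F$.

For $j=(m,\theta)$, for each such tile $T$, and for $x\in T\cap KCg_j\gamma$, put
$$\eta(x)=\theta(\iota_{m,\gamma}(T))\,\rho\big(x(g_j\gamma)^{-1}\big).$$
Set $\eta=0$ elsewhere on $O$, and let $c_0=e^{i\eta}$.

If $v\in K$ and one of $x,vx$ lies in $Cg_j\gamma$, then both lie in $KCg_j\gamma$. Hence
$$\operatorname{osc}(c_0,\{v\})\le2\pi\|\rho(v\,\cdot)-\rho\|\quad(v\in K).$$
So $\operatorname{osc}(c_0,K)\le\varepsilon$, and $\psi c_0\in\mathcal P$ by (i).

We check that $\psi c_0$ satisfies $P(F,E,4\varepsilon)$. Let $h,h',z,z'$ be given, and write $\approx$ for distance at most $\varepsilon$ on $F$. Choose $m$ with $R_{h'}\psi\in U_m$, a marker $\gamma\in\Gamma\cap E_0h$, and any $j_0=(m,\theta_0)$. By (ii) and (iii), there are phases $z_1,z_2$ with
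$$R_{h'}(\psi c_0z')\approx R_{h'}(\psi z_1)\approx R_{g_{j_0}\gamma}(\psi z_2).$$
Since $\theta$ ranges over all of $D^F$, some $j=(m,\theta)$ satisfies $|c_0z-z_2|\le\varepsilon$ on $Fg_j\gamma\cap O$. For this $j$,
$$R_{g_{j_0}\gamma}(\psi z_2)\approx R_{g_j\gamma}(\psi z_2)\approx R_{g_j\gamma}(\psi c_0z).$$
The first estimate here holds because both translates of $\psi$ lie in $U_m$, while $\pi(g_j)=\pi(g_{j_0})$ makes the two translates of $z_2$ equal. Since $g_j\gamma\in Eh$, this proves $P(F,E,4\varepsilon)$.

*Step 5: restoring minimality.* Put $\psi'=u\bullet(\psi c_0)$. Then $u\bullet\psi'=\psi'$ and $|\psi'|=u\bullet\beta=\beta$. Write $\psi'=\psi c$, and take a net $h_\alpha\to u$ in $L$.

For $x\in O$ we have $xh_\alpha\in O$ eventually, and $c(x)=\lim c_0(xh_\alpha)$. By (2), $\operatorname{osc}(c,K)\le\varepsilon$.

Given $h,h'$, for large $\alpha$ the function $R_{h_\alpha}(\psi c_0)$ is within $\varepsilon$ of $\psi'$ on the compact set $FEh\cup Fh'$. Apply (iii) on $FE$ and on $F$ to transfer given phases for $\psi'$ to phases for $\psi c_0$. Then apply Step 4 at $hh_\alpha$ and $h'h_\alpha$. This shows that $\psi'$ satisfies $P(F,E,6\varepsilon)$. ∎

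**Lemma 4.3.** *There is $\psi\in\mathcal P$ such that $\psi z$ is minimal for every phase $z$. Consequently, $\beta^2w\in\mathfrak A(L)$ for every bounded function $w$ on $O$ that is constant on tiles.*

*Proof.* Let $F_1\subseteq F_2\subseteq\cdots$ be nonempty finite sets with dense union. Start with $\psi_0=\beta$. Using Lemma 4.2, recursively choose compact sets $K_n$, functions $\psi_n=\psi_{n-1}c_n\in\mathcal P$ fixed by $u$, and compact sets $E_n$ such that:

- the $K_n$ are increasing identity neighbourhoods with union $L$;
- $\operatorname{osc}(c_n,K_n)\le2^{-n}$;
- $\psi_n$ satisfies $P(F_n,E_n,2^{-n})$;
- $K_{n+1}\supseteq F_nE_n(F_nE_n)^{-1}$.

Choose a point $x_\lambda$ in each tile. For $x\in T_\lambda$, put
$$d_n(x)=\prod_{m>n}\frac{c_m(x)}{c_m(x_\lambda)}.$$
The product converges because $xx_\lambda^{-1}\in K_m$ for large $m$. Moreover, $\operatorname{osc}(d_n,K_{n+1})\le2^{-n}$.

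Let $\psi=\beta d_0$. For every $n$ we have $\psi=\psi_nd_nz_n$ for some phase $z_n$. By (i),
$$\limsup_{v\to e}\|\psi(v\,\cdot)-\psi\|\le2^{-n}$$
for every $n$, so $\psi\in\mathcal P$. By (3), $\psi$ satisfies $P(F_n,E_n,3\cdot2^{-n})$ for every $n$.

Fix a phase $z$ and a point $f\in X_{\psi z}$. Use the last property with $h'=e$ and $z'=z$, and pass to a limit using compactness of $E_n$. We obtain $g_n\in E_n$ with
$$|R_{g_n}f-\psi z|\le3\cdot2^{-n}\quad\text{on }F_n.$$
By equicontinuity, $R_{g_n}f\to\psi z$. Thus $\psi z$ is minimal.

Finally, $\beta^2z=(\psi z)\overline\psi\in\mathfrak A(L)$, and every bounded function constant on tiles is a linear combination of phases. ∎

### 4.3. Proof of Theorem 4.1

Let $f\in\mathrm{LUC}(Q)$ and $\varepsilon>0$. Fix a compact symmetric identity neighbourhood $V\subseteq Q$. Choose $W\subseteq V$ as in §4.1, so small that
$$\|f(sws^{-1}\,\cdot)-f\|\le\varepsilon\qquad(s\in V^4,\ w\in W).\tag{4}$$
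Choose $b$ accordingly.

Consider the sets $\Lambda$ satisfying (1) and $V^4\Lambda=Q$. Any set maximal subject to (1) is of this kind. These sets form a right-translation-invariant family of closed subsets of $Q$, compact in the Fell topology. The map $\Lambda\mapsto\beta_\Lambda$ is continuous for pointwise convergence. We may therefore choose such a $\Lambda$ with $\beta=\beta_\Lambda$ minimal.

Cover $V^4$ by finitely many sets $s_j\{b>1/2\}$ with $s_j\in V^4$, and choose lifts $\tilde s_j\in L$. Let $w_j$ equal $f(s_j\lambda)$ on $T_\lambda$. Define
$$a(x)=\sum_j\beta^2(\tilde s_j^{-1}x),\qquad a'(x)=\sum_j(\beta^2w_j)(\tilde s_j^{-1}x).$$
By Lemma 4.3 and left invariance, $a,a'\in\mathfrak A(L)$. Also $a\ge1/4$, so $a'/a\in\mathfrak A(L)$.

If $\tilde s_j^{-1}x\in T_\lambda$, then $\pi(x)\in s_jW\lambda$, and (4) gives $|f(\pi(x))-f(s_j\lambda)|\le\varepsilon$. Hence $\|a'/a-f\circ\pi\|\le\varepsilon$. ∎

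### 4.4. Case (b) of Theorem A

Let $G$ be Polish pro-Lie and not locally compact, with subgroups $H_n$ as in the definition.

For every $n$ there is $m>n$ with $H_n/H_m$ noncompact. Otherwise $H_n$ would be precompact, because the $H_m$ shrink to the identity. As a closed subgroup of a Polish group, it would then be compact. Since $G/H_n$ is locally compact, $G$ would be locally compact.

Apply Theorem 4.1 to $G/H_m\to G/H_n$. It shows that $\mathfrak A(G)$ contains the pullback of $\mathrm{LUC}(G/H_n)$ for every $n$. For real $f\in\mathrm{LUC}(G)$, the functions
$$f_n(x)=\sup f(xH_n)=\sup f(H_nx)$$
belong to these pullbacks and converge uniformly to $f$. So $G$ has (E). ∎

This argument only requires the groups $G/H_n$ to be locally compact.

## 5. Case (c), and the Corollary

We use the structure theorem for two-ended groups; see [CCMT, §5]. It states that a locally compact group with a cocompact discrete infinite cyclic subgroup has a compact normal subgroup whose quotient is isomorphic to $\mathbb Z$, $\mathbb Z\rtimes\{\pm1\}$, $\mathbb R$ or $\mathbb R\rtimes\{\pm1\}$.

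Let $G,H,g$ be as in (c). Put $L=G/H$ and $\bar g=gH$. The eigenvalue condition implies that $g^k$ and $\bar g^k$ leave every compact set as $|k|\to\infty$. Hence both generate closed discrete infinite cyclic subgroups, and these are cocompact.

Let $K\le L$ be the compact normal subgroup given by the structure theorem, and write its Lie algebra as $\mathfrak k=\mathfrak z\oplus[\mathfrak k,\mathfrak k]$, with $\mathfrak z$ the centre. The map $\operatorname{Ad}\bar g$ acts by $\pm1$ on the Lie algebra of $L/K$. It also preserves the definite Killing form of $[\mathfrak k,\mathfrak k]$. So it has an eigenvalue of modulus greater than $1$ on $\mathfrak z$.

Let $J=\exp\mathfrak z$, a normal torus in $L$, and let $A$ be conjugation by $\bar g$ on $J$. Let $Y\subseteq\mathfrak z$ be the nonzero expanding subspace, with balls $B_r$ centred at $0$. Choose a character $\chi$ of $J$ that is nontrivial on $\exp Y$.

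There are $0<r<R$ with the following property. For each $t\in J$ and each sign $\sigma$, the set $t\exp B_R$ contains a set $t'\exp B_r$ on which $\sigma\operatorname{Re}\chi\ge1/2$. Choose $m\ge1$ with $(\operatorname{Ad}\bar g)^mB_r\supseteq B_R$.

Given signs $\sigma_0,\dots,\sigma_n$, we can successively choose translates $D_k$ of $\exp B_r$ such that
$$D_{k+1}\subseteq A^mD_k,\qquad \sigma_k\operatorname{Re}\chi\ge1/2\ \text{ on }D_k.$$
Every $t\in A^{-mn}D_n$ satisfies $A^{mk}t\in D_k$ for $0\le k\le n$. By shifting and compactness, for every $\sigma\in\{\pm1\}^{\mathbb Z}$ there is $t\in J$ with
$$\sigma_k\operatorname{Re}\chi(A^{mk}t)\ge1/2\qquad(k\in\mathbb Z).$$

The torus $J$ embeds in the transitive $G$-flow $L/\langle\bar g\rangle$, and $g$ acts on it by $A$. Truncate $2\operatorname{Re}\chi$ to $[-1,1]$ and extend it continuously to this flow. We conclude that every $\pm1$-valued function on $\langle g^m\rangle$ is the restriction of a minimal function on $G$. By Lemma 3.2, $G$ has (E). ∎

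*Deduction of the Corollary from Theorem A.* A connected group acts trivially by conjugation on a normal torus, so it cannot satisfy (c). Also, in case (c) a nontrivial element of $\exp Y$ has conjugates converging to the identity. Thus $L$, and hence $G$, is not SIN. ∎

## 6. The remaining groups do not have (E)

Throughout this section, $G$ is a noncompact, locally compact, Polish pro-Lie group that does not satisfy (c).

We prove a locally compact form of the separated covering property of [GTWZ]. Following Bernshteyn [Be], we use the Lovász Local Lemma in the following form [AS, Cor. 5.1.2]. Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but at most $\Delta$ of the others. If $ep(\Delta+1)\le1$, then with positive probability none occurs.

The new difficulty is that conjugation distorts small neighbourhoods, which increases $\Delta$. For a Lie group, fix a norm on its Lie algebra and put
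$$\ell(g)=\log\max\{\|\operatorname{Ad}g\|,\|\operatorname{Ad}g^{-1}\|\},$$
with $\ell=0$ in dimension zero. This function is nonnegative, continuous, symmetric and subadditive.

**Lemma 6.1.** *Suppose $G$ is Lie. For every compact $D$ and every $\varepsilon>0$ there are arbitrarily large finite sets $F$ such that $x'x^{-1}\notin D$ for distinct $x,x'\in F$, and $\max_F\ell\le\varepsilon|F|$.*

*Proof.* We may assume that $D$ is symmetric and contains $e$.

Suppose first that some $\operatorname{Ad}g$ has spectral radius $e^\lambda>1$. Then $\ell(xg^kx^{-1})\ge\lambda|k|$ for all $x$ and $k$. Choose $k_0$ with $\lambda k_0>\max_D\ell$. Since (c) fails, for any $m$ we can choose $x_1,\dots,x_m$ with $x_j\notin\bigcup_{i<j}Dx_i\langle g\rangle$. The set
$$F=\{x_jg^{k_0k}:1\le j\le m,\ 1\le k\le r\}$$
has the required separation and has $mr$ elements. Moreover,
$$\max_F\ell\le\max_j\ell(x_j)+k_0r\ell(g).$$
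Take $m$ large, and then $r$ large.

Now suppose no $\operatorname{Ad}g$ has spectral radius greater than $1$. The Berger–Wang theorem [BW] states that for a bounded set $\Sigma$ of matrices,
$$\lim_n\sup_{A\in\Sigma^n}\|A\|^{1/n}=\limsup_n\sup_{A\in\Sigma^n}\operatorname{spr}(A)^{1/n},$$
where $\operatorname{spr}$ is the spectral radius. Hence $\max_{B^n}\ell=o(n)$ for every compact symmetric identity neighbourhood $B\supseteq D$. If some such $B$ generates a noncompact subgroup, choose $x_k\in B^{2k}\setminus B^{2k-1}$. Then $F=\{x_1,\dots,x_n\}$ works for large $n$.

Otherwise $G$ is a directed union of compact subgroups. Choose one of them whose space of invariant symmetric forms on the Lie algebra has least dimension. All forms in that space are $G$-invariant, and one of them is positive definite. So $\ell$ is bounded, and noncompactness supplies arbitrarily large separated sets. ∎

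**Lemma 6.2.** *Suppose $G$ is Lie. Let $W$ be an identity neighbourhood, $C$ a compact set containing $e$, and $R$ a set with $T_0^{-1}R=G$ for some finite $T_0$. There is a finite $F\subseteq R$ with the following property. For every finite $T\subseteq G$, some finite set $S$ meets every $WFt$, $t\in T$, and has pairwise disjoint translates $Cs$, $s\in S$.*

*Proof.* Let $\mu$ be a right Haar measure and $d=\dim G$. Choose a compact symmetric identity neighbourhood $V$ with $V^4\subseteq W$. Put $D=C^{-1}C$ and $D_1=V^2D^2V^2$.

Take a maximal set $P$ such that the sets $Vp$, $p\in P$, are pairwise disjoint. Every $V^2x$ meets $P$, and
$$|P\cap Dx|\le\mu(VD)/\mu(V).$$
Colour the points of $P$ independently and uniformly with $0$ and $1$. Call $p$ *selected* if it is the only point of $P\cap Dp$ with colour $1$. Each $p$ is selected with probability at least $\alpha=2^{-\mu(VD)/\mu(V)}$. The sets $Cp$, for selected $p$, are pairwise disjoint.

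Fix $\varepsilon>0$ with $e^{2d\varepsilon}(1-\alpha)<1$. There are sets $F\subseteq R$ of arbitrarily large size $n$ such that
$$x'x^{-1}\notin D_1\quad(x\ne x'\text{ in }F),\qquad \max_F\ell\le\varepsilon n.$$
To obtain them, apply Lemma 6.1 to $T_0^{-1}D_1T_0$ and $\varepsilon/2$. Then move each point into $R$ by left multiplication by an element of $T_0$.

Put $V_F=\bigcap_{x\in F}x^{-1}Vx$. Given $T$, take a maximal $T'\subseteq T$ such that the sets $V_Ft$, $t\in T'$, are pairwise disjoint. For $x\in F$ and $t\in T'$, choose $p(x,t)\in P\cap V^2xt$.

Let $\mathcal B_t$ be the event that no $p(x,t)$, $x\in F$, is selected. The selection of $p(x,t)$ depends only on the colours in $DV^2xt$. These sets are disjoint for distinct $x$, so
$$\Pr(\mathcal B_t)\le(1-\alpha)^n.$$

The events $\mathcal B_t$ and $\mathcal B_{t'}$ can share a variable only if $x't'\in D_1xt$ for some $x,x'\in F$. Fix $t,x,x'$. The corresponding sets $x'V_Ft'$ are disjoint subsets of $VD_1xt$. Each has measure $\mu(x'V_Fx'^{-1})$.

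Choose $r>0$ such that the exponential of the $r$-ball lies in $V$. For $x,x'\in F$ we have $\|\operatorname{Ad}(xx'^{-1})\|\le e^{2\varepsilon n}$. Hence $x'V_Fx'^{-1}$ contains the exponential of the ball of radius $re^{-2\varepsilon n}$. Its measure is therefore at least $c\,e^{-2d\varepsilon n}$, with $c>0$ independent of $F$ and $T$.

It follows that
$$\Delta+1\le c^{-1}\mu(VD_1)\,n^2e^{2d\varepsilon n}.$$
For large $n$, independently of $T$, the Local Lemma gives a colouring that avoids all the $\mathcal B_t$. Let $S$ consist of the selected points among the $p(x,t)$.

For $t\in T$ there is $t'\in T'\cap V_F^2t$. Some $p(x,t')$ belongs to $S$, and
$$p(x,t')\in V^2xt'\subseteq V^4xt\subseteq WFt.\qquad∎$$

We now drop the assumption that $G$ is Lie.

**Lemma 6.3 (separated covering).** *Let $X$ be a minimal $G$-flow, $U\subseteq X$ a nonempty open set, and $C\subseteq G$ compact. There is a finite set $S$ such that $X=\bigcup_{s\in S}s^{-1}U$ and the sets $Cs$ are pairwise disjoint.*

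*Proof.* Assume $e\in C$. Choose a nonempty open set $U_1$ and a compact identity neighbourhood $W$ with $W^2U_1\subseteq U$. Choose a compact normal subgroup $H\subseteq W$ with $G/H$ Lie. This quotient is noncompact and does not satisfy (c).

Fix $x_0\in X$ and put $R=\{g:gx_0\in U_1\}$. By minimality, finitely many left translates of $R$ cover $G$. Apply Lemma 6.2 to the images of $W,C,R$ in $G/H$, and lift the resulting set to a finite $F\subseteq R$.

The open set $U^*=\bigcap_{a\in F}a^{-1}U_1$ contains $x_0$. Choose a finite $T$ with $X=\bigcup_{t\in T}t^{-1}U^*$. Take the set supplied by Lemma 6.2 for the image of $T$, and lift it to $S\subseteq G$. The sets $Cs$ are pairwise disjoint, and $S$ meets every $W^2Ft$.

Given $x\in X$, choose $t\in T$ with $tx\in U^*$ and then $s\in S\cap W^2Ft$. We get $sx\in W^2U_1\subseteq U$. ∎

The last step follows the strategy of [F, GW2, GTWZ]: a function arising from finitely many minimal flows must omit some pattern. Fix a compact identity neighbourhood $V$. Call a finite set $A$ *spaced* if the sets $Va$, $a\in A$, are pairwise disjoint.

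**Lemma 6.4.** *Let $X=X_1\times\dots\times X_n$ be a product of minimal flows, let $\mathcal F\subseteq C(X,\mathbb R)$ be norm compact, and let $\varepsilon>0$. There is a spaced set $A$ with the following property. For every family $(\Phi_a)_{a\in A}$ in $\mathcal F$ there is $\sigma:A\to\{\pm1\}$ such that*
$$\min_{a\in A}\sigma(a)\Phi_a(ax)\le\varepsilon\qquad\text{for all }x\in X.$$

*Proof.* We use induction on $n$. For $n=0$, the space is a point and $A=\{e\}$ works.

Write $X=X_1\times X'$. Apply the induction hypothesis, with $\varepsilon/2$, to the compact family $\{\Phi(y,\cdot):\Phi\in\mathcal F,\ y\in X_1\}$. Let $A'$ be the resulting spaced set.

Fix $y_0\in X_1$. Choose a neighbourhood $U$ of $y_0$ such that
$$\|\Phi(ay,\cdot)-\Phi(ay_0,\cdot)\|\le\varepsilon/2\qquad(y\in U,\ a\in A',\ \Phi\in\mathcal F).$$
Take $S$ from Lemma 6.3 for $X_1$, $U$ and $C=VA'$. Then $A=A'S$ is spaced, and each of its elements is uniquely of the form $as$.

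Let $(\Phi_{as})$ be given. For each $s$, define $a\mapsto\sigma(as)$ by applying the property of $A'$ to the functions $\Phi_{as}(ay_0,\cdot)$. For $(y,x')\in X$, choose $s$ with $sy\in U$. Then choose $a$ with
$$\sigma(as)\Phi_{as}(ay_0,asx')\le\varepsilon/2.$$
It follows that $\sigma(as)\Phi_{as}(asy,asx')\le\varepsilon$. ∎

*Completion of the proof of Theorem A.* Choose a continuous $b:G\to[0,1]$ supported in $V$, with $b(e)=1$. By second countability, there is a sequence of signed spaced sets $(A_k,\sigma_k)$ that is dense among the signed spaced sets of each size. By noncompactness, we can choose $h_k$ such that the sets $VA_kh_k$ are pairwise disjoint. Put
$$f(x)=\sum_k\sum_{a\in A_k}\sigma_k(a)\,b\big(x(ah_k)^{-1}\big).$$
The summands have disjoint supports, so $f\in\mathrm{LUC}(G)$. By density, every signed spaced set $(A,\sigma)$ admits a $k$ such that
$$\sigma(a)f(ah_k)>1/2\qquad\text{for all }a\in A.\tag{5}$$

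Suppose $f\in\mathfrak A(G)$. Then there are a finite product $X$ of minimal flows, a point $x\in X$ and $\Phi\in C(X,\mathbb R)$ with $|f(g)-\Phi(gx)|\le1/4$ for all $g$.

Apply Lemma 6.4 with $\mathcal F=\{\Phi\}$ and $\varepsilon=1/4$ to obtain $(A,\sigma)$. Take $k$ as in (5). The lemma, applied at the point $h_kx$, gives $a\in A$ with $\sigma(a)f(ah_k)\le1/2$. This contradicts (5).

So $G$ does not have (E). Together with §2, §4.4 and §5, this proves Theorem A. ∎

## 7. Proof of Theorem C

Let $Z$ be the real Hilbert space $\ell^2(\mathbb Z)$, regarded as its own dual, with the topology of uniform convergence on norm-compact sets. It has three relevant properties.

- It is complete, since a linear functional that is continuous on norm-compact sets is bounded.
- On norm-bounded sets its topology is the weak topology.
- Every bounded operator is continuous on $Z$, since its adjoint preserves norm-compact sets.

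Let $S$ be the bilateral shift, and put $G=Z\rtimes_S\mathbb Z$. The subgroup $Z$ is open and complete, so $G=\widehat G$. The basis vectors $e_k$ converge to $0$ in $Z$, and all are conjugate to $e_0$. Thus $G$ is not SIN.

Let $m\in G^{\rm LUC}$, and choose a net $y_\alpha=(w_\alpha,n_\alpha)$ in $G$ converging to $m$. After passing to a subnet, $S^{n_\alpha}$ converges in the weak operator topology to a contraction $T$. For every $v\in Z$, we then have $S^{n_\alpha}v\to Tv$ in $Z$. For $f\in\mathrm{LUC}(G)$, uniform continuity gives
$$(m\star v)(f)=\lim_\alpha f(y_\alpha v)=\lim_\alpha f\big((S^{n_\alpha}v)\,y_\alpha\big)=\lim_\alpha f\big((Tv)\,y_\alpha\big)=(Tv\star m)(f).$$
Hence, for every $x\in G$,
$$m\star(vx)=Tv\star(m\star x).$$
The right side is continuous in $v$, because $G$ acts continuously on $G^{\rm LUC}$ from the left. The cosets $Zx$ are open, so $x\mapsto m\star x$ is continuous on $G$. ∎
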